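# Permutation Puzzles with Small Moves: A Quadratic Diameter Bound for Every Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study puzzles in which $n$ labeled pebbles are rearranged by a given set of moves, each a permutation displacing at most $k$ pebbles. For fixed $k$, Driscoll and Furst proved in 1983 that every solvable instance can be solved in $O(n^2)$ moves, provided that each move is a single cycle. For general moves, McKenzie obtained a polynomial bound whose degree grows with $k$. We close this gap: every permutation group generated by such moves has diameter $O_k(n^2)$, which is optimal. We also consider generating sets of the symmetric or alternating group in which only one move is known to be small. If that move displaces at most $n/5$ pebbles, the diameter is $O(n^4\log^2 n)$. If it displaces at most $0.33n$, the diameter is $O(n^5\log^2 n)$. The earlier bound in both cases, due to Babai, Beals and Seress, is $n^{7+o(1)}$.

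## I. Introduction

A quarter turn of one face of Rubik's cube moves twenty stickers along five cycles of length four. The five cycles are coupled, so the player cannot turn one without turning the others. Replacing the stickers by $n$ pebbles and the face turns by any set $S$ of permutations gives a general *permutation puzzle*. Its reachable configurations form a group $\mathbf G$, and the number of moves needed in the worst case is the *diameter* of $\mathbf G$ with respect to $S$. The same model describes a fully occupied multi-robot system in which one command displaces a few robots together.

Wilson [14] determined the groups that arise from sliding puzzles on 2-connected graphs, and Kornhauser, Miller and Spirakis [12] gave a cubic bound on solution length for all graphs. Driscoll and Furst [5], [6] showed that a group generated by cycles of bounded length has diameter $O(n^2)$. McKenzie [13] allowed arbitrary permutations moving at most $k$ points, at the price of an exponent that grows with $k$. Yu and Rus [15] proved an $O(n^2)$ bound for the rotations along the cycles of a graph. They combine two overlapping rotations into an exchange of a few pebbles, set up each exchange in $O(n)$ moves, and finish the graph one piece at a time.

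Much less is known for unrestricted moves. Babai's conjecture [2] predicts a polynomial diameter for every generating set of the alternating group $\mathbf{A_n}$, and Helfgott and Seress [10] proved a quasipolynomial bound. No transitive group is known to have a diameter larger than quadratic (see Eberhard et al. [7]). Babai, Beals and Seress [1] obtained $n^{7+o(1)}$ for generating sets of $\mathbf{A_n}$ or the symmetric group $\mathbf{S_n}$ in which some generator moves at most $0.33n$ points. Bamberg et al. [3] reached $0.63n$ with a much larger exponent. For random generators, a nearly quadratic bound is known [11].

To our knowledge, it has remained open whether the quadratic bound of Driscoll and Furst holds once the cycles of a move are coupled. The difficulty is visible on two parallel paths $x_1,\dots,x_m$ and $y_1,\dots,y_m$ with the moves $(x_i\,x_{i+1})(y_i\,y_{i+1})$. A pebble traveling along one path drags a second pebble along the other, and the group contains no cycle at all. In general, many orbits can be tied together in this way, and also by parity constraints.

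In this paper we prove the quadratic bound with no assumption on the shape of the moves or on the group. The proof sets up each small rearrangement in $O(n)$ moves, as in [15], and uses a sunflower of overlapping moves. Combining two of these moves cancels their common part and frees a bounded set of pebbles, which can then be finished and set aside. We next use overlapping moves to lower the exponent of [1]. The first result is optimal in $n$. We do not claim that the second is, and neither settles Babai's conjecture.

Section II states the problems. Section III proves the quadratic bound, Section IV treats a single small move, and Section V concludes.

## II. Puzzles with Small Moves

Let $\Omega$ be a set of $n$ points. Permutations act on the right, $x^g$ is the image of $x$, and $c^g=g^{-1}cg$. The *support* $\operatorname{supp}(g)$ is the set of points moved by $g$. For a generating set $S$ of $\mathbf G$, let $|g|$ be the length of a shortest word for $g$ in $S\cup S^{-1}$, and let $diam(\mathbf G,S)=\max_g|g|$. The pointwise stabilizer of a set $B$ is $\mathbf G_B$. Throughout, $k\ge2$.

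**Problem 1 (All Moves Small).** Bound $diam(\mathbf G,S)$ when every member of $S$ moves at most $k$ points.

**Problem 2 (One Small Move).** Bound $diam(\mathbf G,S)$ when $\mathbf G$ is $\mathbf{A_n}$ or $\mathbf{S_n}$ and some nonidentity member of $S$ moves at most $k$ points.

We use two classical facts.

- *Schreier's lemma.* If every element of an orbit can be reached from $x$ by a word of length at most $R$, then the stabilizer of $x$ is generated by words of length at most $2R+1$. We apply this to orbits of points and of tuples.
- *The sunflower lemma* [8]. Among more than $k!\,p^k$ distinct sets of size at most $k$, there are $p$ sets whose pairwise intersections all equal one set $K$. Their parts outside $K$ are pairwise disjoint and are called *petals*.

## III. Quadratic Upper Bound when All Moves are Small

### A. Conjugates of the Moves and the Diameter

The answer to Problem 1 is the following.

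**Theorem 1 (All Moves Small).** *If every member of $S$ moves at most $k$ points, then*
$$diam(\mathbf G,S)\le 2^{O(k^4\log k)}\,n^2 .$$

PROOF. Let $\mathcal C$ be the set of all $\mathbf G$-conjugates of members of $S\cup S^{-1}$. We make two claims.

1. Every $c\in\mathcal C$ satisfies $|c|\le 2^{O(k\log k)}n$.
2. Every element of $\mathbf G$ is a product of at most $2^{O(k^4\log k)}n$ members of $\mathcal C$.

They are proved below as Corollary 3 and Lemma 6. Multiplying the two bounds gives the theorem. ∎

The exponent 2 cannot be lowered, because adjacent transpositions give diameter $\binom n2$. The factor depending on $k$ cannot be a polynomial, because one permutation of $k$ points can have order $\exp((1+o(1))\sqrt{k\ln k})$. Each move has order at most $k!$, so the theorem also holds when moves may not be reversed.

### B. Setting Up a Conjugate in Linearly Many Moves

To move several pebbles to prescribed places, we park all but one of them where they rarely interfere with the last.

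**Lemma 2 (Parking).** *Let a group be generated by an inverse-closed set of permutations, each moving at most $k$ points. Suppose that any two points in the same orbit are joined by a word of length at most $R$, where $R\ge1$. Then any two $t$-tuples in the same orbit are joined by a word of length at most $D_t=(7tk)^{t-1}R$.*

PROOF. We use induction on $t$, the case $t=1$ being the hypothesis. Let $\mathcal O$ be an orbit of $t$-tuples. Order the coordinates so that the point orbit $O$ containing the last coordinate is no larger than those containing the others. Deleting the last coordinate maps $\mathcal O$ onto an orbit $\mathcal O'$ of $(t-1)$-tuples.

Take a breadth-first spanning tree of $O$, and label each edge with a generator carrying one endpoint to the other. The tree has diameter at most $2R$. Choose $u\in\mathcal O'$ uniformly at random. Each coordinate of $u$ is uniform on an orbit with at least $|O|$ points. Hence a given label moves some coordinate of $u$ with probability at most $(t-1)k/|O|$.

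We can therefore fix $u$ so that at most $(t-1)k$ tree edges have labels that move $u$. Deleting these edges leaves at most $tk$ subtrees. If $y$ and $y'$ lie in the same subtree, then $(u,y)$ and $(u,y')$ are at distance at most $2R$.

By induction, every tuple in $\mathcal O$ is within distance $D_{t-1}$ of some $(u,y)$. So $\mathcal O$ is covered by at most $tk$ balls of radius $\rho=D_{t-1}+2R$. A shortest path has at most $2\rho+1\le 7D_{t-1}$ vertices in each ball. Its length is thus at most $7tkD_{t-1}\le D_t$. ∎

Write $M=(7k^2)^{k-1}$.

**Corollary 3.** *Every $c\in\mathcal C$ satisfies $|c|\le 2Mn+1$.*

PROOF. Let $c=s^g$ with $s\in S\cup S^{-1}$. This conjugate depends only on the restriction of $g$ to $\operatorname{supp}(s)$. By Lemma 2 with $R=n$, some word of length at most $Mn$ has the same restriction. ∎

### C. Solving the Puzzle with Linearly Many Conjugates

Call a set of permutations *$k$-closed* if each member moves at most $k$ points, and the set is closed under inverses and under conjugation by the group it generates. In this subsection, $\mathcal C$ is any $k$-closed set and $\mathbf G=\langle\mathcal C\rangle$. We write $\|g\|$ for the length of a shortest word for $g$ in $\mathcal C$.

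**Lemma 4 (Short Reach).** *Any two points in the same orbit are joined by a product of at most $k$ members of $\mathcal C$. Moreover, let $L=2Mk+1$ and $|B|\le k$. Then $\mathbf G_B$ is generated by elements $h$ with $\|h\|\le L$, and each coset $\mathbf G_Bg$ contains an element $u$ with $\|u\|\le L$.*

PROOF. Form a graph on $\Omega$ by joining $x$ to $x^c$ whenever $c\in\mathcal C$ moves $x$. Since $\mathcal C$ is closed under conjugation, $\mathbf G$ preserves this graph and its distance $d$.

Let $x_0,\dots,x_m$ be a shortest path, with $x_1=x_0^c$. For $1\le i\le m$,
$$d(x_1,x_i^c)=d(x_0,x_i)=i,\qquad d(x_1,x_i)=i-1 .$$
So $c$ moves all of $x_1,\dots,x_m$, and $m\le k$.

By Lemma 2 with $R=k$, the orbit of a tuple listing $B$ has diameter at most $Mk$. This gives the coset representatives, and Schreier's lemma gives the generators. ∎

Applying Lemma 4 repeatedly would let the generators grow at every stage. The next lemma avoids this by choosing $B$ so that the original conjugates still generate its stabilizer. Put
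$$N=kL+1,\qquad p=2N(k+1)^k+k,\qquad \Delta=k\cdot k!\,p^k,\qquad F=(\Delta+1)^k .$$
Note that $F=2^{O(k^3\log k)}$.

**Lemma 5 (Peeling).** *If $\mathbf G$ has an orbit with more than $F$ points, then there is a nonempty set $B$ of at most $k$ points, none fixed by all of $\mathbf G$, such that $\mathcal C\cap\mathbf G_B$ generates $\mathbf G_B$.*

PROOF. The graph in Lemma 4 has diameter at most $k$ on the large orbit, so some point $x$ has more than $\Delta$ neighbors. For each neighbor, choose a member of $\mathcal C$ carrying $x$ to it. One support contains at most $k$ of these neighbors, so the chosen permutations have more than $k!\,p^k$ distinct supports.

By the sunflower lemma, $p$ of the chosen permutations have supports that meet pairwise in one set $K$. We have $x\in K$ and $|K|\le k$. Discard those $c$ with $x^c\in K$, of which there are at most $k$.

Each remaining $c$ induces a partial map from $K$ to $K$, defined at the points $w\in K$ with $w^c\in K$. There are at most $(k+1)^k$ such maps. Hence we can select $c_1,\dots,c_{2N}$ that induce the same partial map $\varphi$. Let $B$ consist of the points of $K$ outside the image of $\varphi$. Since $\varphi$ is undefined at $x$, the set $B$ is nonempty.

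For $1\le i\le N$, let
$$t_i=c_{2i-1}^{-1}c_{2i},$$
and let $P_i$ be the union of the petals of these two permutations. The sets $P_i$ are pairwise disjoint. A point of $K\setminus B$ is fixed by $t_i$, since $\varphi^{-1}$ and $\varphi$ cancel on it. A point of $B$ is sent by $c_{2i-1}^{-1}$ into the petal of $c_{2i-1}$, where $c_{2i}$ leaves it. Therefore
$$\operatorname{supp}(t_i)\subseteq B\cup P_i,\qquad B^{t_i}\subseteq P_i. \tag{1}$$

Now let $h=d_1\cdots d_m\in\mathbf G_B$, with $d_j\in\mathcal C$ and $m\le L$. The factors together move at most $kL<N$ points, so some $P_i$ is fixed pointwise by all of them. Then $h$ fixes $B\cup P_i$ pointwise, and by (1) it commutes with $t_i$. Thus
$$h=(t_id_1t_i^{-1})\cdots(t_id_mt_i^{-1}).$$
Each factor on the right belongs to $\mathcal C$. Each also fixes $B$ pointwise, because $d_j$ fixes every point of $B^{t_i}\subseteq P_i$. By Lemma 4, such elements $h$ generate $\mathbf G_B$. ∎

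Once all orbits are small, the collecting argument of Dietzmann [4] completes the solution.

**Lemma 6 (Linear Width).** *Let $C=k!\,F^k\log_2F$. If $\mathbf G$ moves $\nu$ points, then $\|g\|\le C\nu$ for all $g\in\mathbf G$.*

PROOF. We use induction on $\nu$, over all $k$-closed sets. The case $\nu=0$ is trivial.

Suppose first that some orbit has more than $F$ points, and take $B$ from Lemma 5. The set $\mathcal C\cap\mathbf G_B$ is $k$-closed and generates $\mathbf G_B$, which moves at most $\nu-1$ points. By Lemma 4, $g=hu$ with $h\in\mathbf G_B$ and $\|u\|\le L$. Hence $\|g\|\le C(\nu-1)+L\le C\nu$.

Suppose now that every orbit has at most $F$ points. Then $|\mathbf G|\le F^\nu$. Adding a generator outside a subgroup at least doubles its order, so at most $\nu\log_2F$ members of $\mathcal C$ suffice to generate $\mathbf G$. Each of them has at most $F^k$ conjugates, since a conjugate is determined by the images of the points in the support. These conjugates form a conjugation-invariant generating set $\mathcal C_0\subseteq\mathcal C$ with $|\mathcal C_0|\le\nu F^k\log_2F$.

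Write $g$ as a shortest product of members of $\mathcal C_0$. The identity $dc=c\,d^c$ lets us bring all occurrences of a given $c$ to the front, keeping the number of factors the same and all factors in $\mathcal C_0$. Since $c^{k!}=1$, no $c$ can occur $k!$ times. Thus $\|g\|\le k!\,|\mathcal C_0|\le C\nu$. ∎

As $C=2^{O(k^4\log k)}$, both claims in the proof of Theorem 1 are established.

## IV. Upper Bounds when One Move is Small

In this section $\mathbf G$ is $\mathbf{A_n}$ or $\mathbf{S_n}$. We may assume that $n$ is large, and all implied constants are absolute. As in [1], we shrink a small move by repeatedly taking its commutator with a conjugate. The improvement comes from shorter conjugating words. We first recall the classical fact behind this strategy.

**Lemma 7 (Overlap).** *Let $O=\operatorname{supp}(b)\cap\operatorname{supp}(c)$. The commutator $[b,c]=b^{-1}c^{-1}bc$ moves at most $3|O|$ points. It is nontrivial if some $x\in O$ has $x^b\notin\operatorname{supp}(c)$, and it is a 3-cycle if $|O|=1$.*

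PROOF. Following a point through the four factors shows that it is fixed unless it lies in $O\cup O^b\cup O^c$. If $b$ and $c$ commute, then $b$ preserves $\operatorname{supp}(c)$, which gives the second statement. If $|O|=1$, the commutator is therefore a nontrivial even permutation moving at most three points. ∎

The conjugating words come from the following lemma. It is a quantitative form of Neumann's separation lemma (compare [9]), proved by a greedy version of the usual $\ell^2$ argument for random walks. For a probability vector $f$, write $f^g(z)=f(z^{g^{-1}})$.

**Lemma 8 (Spreading).** *Let $\mathbf H\le\mathbf G$ be transitive on a set $X$ and generated by elements of length at most $R$. Let $1\le\sigma\le0.995|X|$, and let $f$ be a probability vector on $X$. There is a random $g\in\mathbf H$, always of length $O(R\sigma^2)$, with $\mathbb E f^g(z)\le1/\sigma$ for every $z\in X$.*

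PROOF. Repeat the following step while $\lambda=\max f$ exceeds $1/\sigma$. The number of points with $f>0.996\lambda$ is at most $1/(0.996\lambda)<|X|$. Hence some product $w$ of at most $2/\lambda$ generators of $\mathbf H$ and their inverses carries a point where $f=\lambda$ to a point where $f\le0.996\lambda$. Replace $f$ by $(f+f^w)/2$.

In this step, $\Phi=\sum_z f(z)^2$ decreases by
$$\delta=\tfrac14\sum_z\bigl(f(z)-f^w(z)\bigr)^2\ge(0.002\lambda)^2 .$$
In particular, the process stops. At the start of each step, $\lambda\ge\max(\Phi,1/\sigma)$, so the step uses $O(\delta/\max(\Phi,1/\sigma)^3)$ generators. The total number used is
$$O\left(\int_0^1\max(\phi,1/\sigma)^{-3}\,d\phi\right)=O(\sigma^2).$$

Let $w_1,\dots,w_m$ be the chosen products, and put $g=w_1^{e_1}\cdots w_m^{e_m}$ with independent fair bits $e_i$. The final vector is the expected image of the initial vector under $g$. ∎

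### A. Finding a 3-cycle when $k\le n/5$

**Lemma 9 (Shrinking).** *Let $c\in\mathbf G$ be a nonidentity element moving at most $k\le n/5$ points. Then some 3-cycle has length $O((|c|+nk^2)\log^2k)$.*

PROOF. We may assume $k\ge100$. Let $T=\operatorname{supp}(c)$, fix $x\in T$, and put $u=|T|-1$ and $\sigma=4.5k$. The stabilizer of $x$ is transitive on the other points. By Schreier's lemma, it has generators of length at most $2n$.

Apply Lemma 8 to the uniform distribution on $T\setminus\{x\}$, obtaining $g_1$. Apply it again to the distribution of $(x^c)^{g_1}$, obtaining an independent $g_2$. The element $g=g_1g_2$ fixes $x$ and has length $O(nk^2)$. Averaging over $g_2$ cannot increase the maximum of a vector, so
$$\mathbb E\bigl(|T^g\cap T|-1\bigr)\le u^2/\sigma,\qquad \Pr\bigl((x^c)^g\in T\bigr)\le u/\sigma .$$
Hence some outcome satisfies $(x^c)^g\notin T$ and
$$|T^g\cap T|-1\le\frac{u^2}{\sigma-u}\le\frac{u^2}{3.5k}.$$

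The conjugate $c^g$ sends $x$ to $(x^c)^g$, so $c'=[c^g,c]$ is nontrivial by Lemma 7. Its length is at most $4|c|+O(nk^2)$. If $u^2<3.5k$, then $c'$ is a 3-cycle. Otherwise, $u'=|\operatorname{supp}(c')|-1$ satisfies
$$u'\le 2+\frac{6u^2}{7k}\le\frac{10u^2}{7k}. \tag{2}$$

Repeat with $c'$ in place of $c$, keeping $k$ fixed. While $u\ge k/2$, the first bound in (2) gives $u'\le0.9u$. After at most seven rounds, $v=10u/(7k)$ is at most $5/7$, and from then on the second bound gives $v'\le v^2$. A 3-cycle is thus reached after $r\le\log_2\log_2k+O(1)$ rounds. Its length is $O(4^r(|c|+nk^2))$. ∎

### B. Finding a 3-cycle when $n/5<k\le0.33n$

**Lemma 10.** *If a nonidentity member of $S$ moves at most $0.33n$ points, then some 3-cycle has length $O(n^4\log^2n)$.*

PROOF. Suppose that $c$ has support $T$ of size $s$, where $n/5<s\le0.33n$. Fix $x\in T$ and $y\notin T$. Since $\mathbf G$ is transitive on ordered pairs of distinct points, some $g_0$ of length at most $n^2$ maps $(x,x^c)$ to $(x,y)$.

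The pointwise stabilizer of $\{x,y\}$ is transitive on the other points and has generators of length at most $2n^2$. Apply Lemma 8 to it, with $\sigma=0.995(n-2)$ and the uniform distribution on $T^{g_0}\setminus\{x,y\}$. Some outcome $g_1$ gives an element $g=g_0g_1$ of length $O(n^4)$ with $|T^g\cap T|\le1+s^2/\sigma$.

The conjugate $c^g$ sends $x$ to $y$. By Lemma 7, $[c^g,c]$ is nontrivial and moves at most $3+3s^2/\sigma\le0.996s$ points. After a bounded number of such rounds, we have a nonidentity element of length $O(n^4)$ moving at most $n/5$ points. Lemma 9 now applies. ∎

### C. From One 3-cycle to the Whole Group

The two cases combine to give our bounds for Problem 2.

**Theorem 11 (One Small Move).** *Let $S$ generate $\mathbf G=\mathbf{A_n}$ or $\mathbf{S_n}$, and let some nonidentity member of $S$ move at most $k$ points.*

1. *If $k\le n/5$, then $diam(\mathbf G,S)=O(n^3+n^2k^2\log^2k)$.*
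2. *If $k\le n/5$ and every member of $S$ moves at most $k$ points, then $diam(\mathbf G,S)=O(n^2k^2\log^2k)$.*
3. *If $k\le0.33n$, then $diam(\mathbf G,S)=O(n^5\log^2n)$.*

PROOF. Let some 3-cycle have length $\ell$, and suppose that any two ordered pairs of distinct points are joined by a word of length at most $P$. Given distinct points $x,y,z$, conjugation gives two 3-cycles of length at most $\ell+2P$, one moving $x$ and $y$ and the other moving $y$ and $z$.

Two 3-cycles with intersecting supports generate the alternating group on the union of their supports, which has order at most 60. So $(x\,y\,z)$ has length at most $60(\ell+2P)$. Every even permutation is a product of at most $n$ 3-cycles, and one further generator accounts for the odd permutations of $\mathbf{S_n}$. Therefore
$$diam(\mathbf G,S)=O(n(\ell+P)).$$

We always have $P\le n^2$, so Lemmas 9 and 10 give the first and third statements. In the second case, Lemma 2 gives $P\le14kn$, and Lemma 9 again bounds $\ell$. ∎

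## V. Conclusion

Every permutation puzzle whose moves displace a bounded number of pebbles has diameter $O(n^2)$, regardless of how the cycles within a move are coupled. This extends the theorem of Driscoll and Furst to the full class considered by McKenzie, with the optimal exponent. For the symmetric and alternating groups, the dependence on the size of the moves is polynomial. For these groups, a single move displacing at most $n/5$ pebbles already gives diameter $n^{4+o(1)}$. Whether one such move forces a quadratic diameter is left open.
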